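\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Orthogonal coordinates: a short proof]{A short proof of the non-existence of orthogonal coordinates on $\mathbb{CP}^m$ and $\mathbb{HP}^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauduchon and Moroianu proved that the standard metrics of $\mathbb{CP}^m$ and $\mathbb{HP}^q$, $m,q\ge 2$, are not diagonal in any local chart. We give a simpler proof. One evaluation of the curvature tensor on a suitable vector settles $\mathbb{HP}^q$, and another settles $\mathbb{CP}^m$ for $m\ge 3$. On $\mathbb{CP}^2$, the latter leads to two functions with nowhere vanishing differentials whose product is identically zero, which is impossible.
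\end{abstract}
\maketitle

\section{Introduction}

Local coordinates on a Riemannian manifold are called {\em orthogonal} when the coordinate vector fields are pairwise perpendicular, see Definition \ref{defi}.

Such coordinates exist near every point of a conformally flat manifold and, by a theorem of Dennis DeTurck and Deane Yang \cite{DY}, near every point of a Riemannian $3$-manifold. In higher dimensions they constrain the curvature, as was also noted in \cite{DY}. Starting from this constraint, Paul Gauduchon and Andrei Moroianu \cite[Propositions 3.1, 3.2 and 4.1]{GM} proved that {\em for $m,q\ge 2$, no non-empty open subset of $\mathbb{CP}^m$ or $\mathbb{HP}^q$, with the standard metric, carries orthogonal coordinates}.

David Johnson \cite{J} later applied their method for $\mathbb{CP}^2$ to self-dual K\"ahler surfaces. Alexey Bolsinov, Holger Dullin, Vladimir Matveev and Yuri Nikolayevsky \cite[Theorem 2]{BDMN} extended the result to all rank one symmetric spaces of non-constant curvature, quoting \cite{GM} for $\mathbb{CP}^m$ and $\mathbb{HP}^q$. For these two families, we know of no proof essentially different from the original one.

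This note gives a simpler proof of the whole theorem. Beyond the definitions, it uses only the Koszul formula and the standard expressions of the two curvature tensors. If $e_1,\dots,e_n$ is the orthonormal frame of an orthogonal chart, then $R_{e_i,e_j}$ maps every vector perpendicular to $e_i$ and $e_j$ into the plane which they span. We test this on a single vector, the component of $Je_i$ perpendicular to $e_j$, for a suitable complex structure $J$. On $\mathbb{HP}^q$, the test shows that the whole frame lies in one quaternionic line. On $\mathbb{CP}^m$, it gives $g(Je_i,e_j)^2\ge\frac13$ for all $i\neq j$, which excludes $m\ge3$ and forces equality for $m=2$. One linear relation between two orthogonal vectors of $\mathbb R^2$ then disposes of $\mathbb{CP}^2$.

The overall plan is that of \cite{GM}: a pointwise obstruction, followed by a differential argument for $\mathbb{CP}^2$. The value $\frac13$ on $\mathbb{CP}^2$ and, up to non-zero factors, the functions $b_i$ used below also come from there. The obstruction is applied to vectors outside the frame in \cite{BDMN} as well, for the Cayley plane. Our contribution is the choice of the test vectors and the final step for $\mathbb{CP}^2$. For $\mathbb{CP}^2$, they remove the use of self-duality, the normal form of $J$, the bracket computation and the discussion of four alternatives in \cite{GM}. For $\mathbb{HP}^q$, they remove the four-index identities and the auxiliary lemma on real subspaces.

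The last section records two questions which we leave open.

\section{Metrics in orthogonal coordinates}

Let $(M,g)$ be a Riemannian manifold of dimension $n$, with Levi-Civita connection $\nabla$. As in \cite{GM}, the sign of the curvature is fixed by $R_{X,Y}=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$. Repeated indices are not summed.

\begin{defi}\label{defi}
Coordinates $x_1,\dots,x_n$ on a non-empty open set $\mathcal U\subset M$ are {\em orthogonal} if $g=\sum_i a_i^2\,dx_i^2$ on $\mathcal U$, with positive functions $a_i$. We then write
\[
\partial_i:=\frac{\partial}{\partial x_i},\qquad e_i:=a_i^{-1}\partial_i,\qquad \beta_{ij}:=a_j^{-1}\,\partial_j a_i\quad (i\neq j).
\]
The frame $e_1,\dots,e_n$ is orthonormal, and the $\beta_{ij}$ are its {\em rotation coefficients}.
\end{defi}

The following formulas are classical. They go back to Lam\'e and Darboux in the flat case, and appear in another form in \cite[Proposition 2.5]{GM}. We include their proof.

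\begin{prop}\label{prop-basic}
In orthogonal coordinates, we have
\begin{equation}\label{nabla}
\nabla_{\partial_i}e_j=\beta_{ij}\,e_i\qquad\text{for } i\neq j,
\end{equation}
and, for pairwise distinct $i,j,k$,
\begin{equation}\label{curv}
a_ia_j\,R_{e_i,e_j}e_k=(\partial_j\beta_{ik}-\beta_{ij}\beta_{jk})\,e_i-(\partial_i\beta_{jk}-\beta_{ji}\beta_{ik})\,e_j .
\end{equation}
In particular, for $i\ne j$ and any tangent vector $Z$,
\begin{equation}\label{obs}
Z\perp e_i,e_j\quad\Longrightarrow\quad R_{e_i,e_j}Z\in{\rm span}(e_i,e_j).
\end{equation}
\end{prop}

\begin{proof}
For $i\neq j$, the Koszul formula reads $2g(\nabla_{\partial_i}\partial_j,\partial_k)=\partial_i\,g(\partial_j,\partial_k)+\partial_j\,g(\partial_i,\partial_k)$, so $\nabla_{\partial_i}\partial_j=(\partial_ja_i)\,e_i+(\partial_ia_j)\,e_j$. Substituting $\partial_j=a_je_j$ on the left gives \eqref{nabla}. Since $[\partial_i,\partial_j]=0$, it follows that
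\[
R_{\partial_i,\partial_j}e_k=\nabla_{\partial_j}(\beta_{ik}\,e_i)-\nabla_{\partial_i}(\beta_{jk}\,e_j),
\]
and a second use of \eqref{nabla} gives \eqref{curv}. Finally, \eqref{obs} follows from \eqref{curv} by linearity.
\end{proof}

\section{The complex projective spaces}

Let $g$ be the Fubini--Study metric of $\mathbb{CP}^m$, scaled to have holomorphic sectional curvature $4$. Let $J$ be the complex structure and $\omega=g(J\cdot,\cdot)$ the K\"ahler form. Then $\nabla\omega=0$ and, see \cite[Chapter IX, \S7]{KN},
\begin{equation}\label{RC}
R_{X,Y}Z=g(X,Z)\,Y-g(Y,Z)\,X+\omega(X,Z)\,JY-\omega(Y,Z)\,JX+2\omega(X,Y)\,JZ .
\end{equation}
Given orthogonal coordinates, we put $\omega_{ij}:=\omega(e_i,e_j)$, so that $Je_i=\sum_j\omega_{ij}\,e_j$.

\begin{prop}\label{prop-m}
If $\mathbb{CP}^m$, $m\ge2$, carries orthogonal coordinates on some open set, then $m=2$ and $\omega_{ij}^2=\frac13$ for all $i\neq j$. In particular, there are no such coordinates for $m\geq 3$.
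\end{prop}

\begin{proof}
Fix a point and indices $i\neq j$, and set $t:=\omega_{ij}$. The vector $Z:=Je_i-t\,e_j$ is perpendicular to $e_i$ and $e_j$, and satisfies
\[
\omega(e_i,Z)=1-t^2,\qquad \omega(e_j,Z)=0,\qquad JZ=-e_i-t\,Je_j .
\]
Hence \eqref{RC} gives
\[
R_{e_i,e_j}Z=(1-3t^2)\,Je_j-2t\,e_i .
\]
By \eqref{obs}, either $t^2=\frac13$, or $Je_j\in{\rm span}(e_i,e_j)$, in which case $Je_j=\pm e_i$ and $t^2=1$. Thus $\omega_{ij}^2\ge\frac13$ for all $i\neq j$, and
\[
1=|Je_i|^2=\sum_{j\neq i}\omega_{ij}^2\ \ge\ \frac{2m-1}{3}.
\]
So $m=2$, and each of the three terms of the sum equals $\frac13$.
\end{proof}

It remains to treat $m=2$.

\begin{prop}\label{prop-2}
No open subset of $\mathbb{CP}^2$ carries orthogonal coordinates.
\end{prop}

\begin{proof}
Suppose that such coordinates exist on $\mathcal U$, which we may take connected. By Proposition \ref{prop-m}, the $\omega_{ij}$ with $i\ne j$ are non-zero constants. For pairwise distinct $i,j,k$, we therefore get from $\nabla\omega=0$ and \eqref{nabla}
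\[
0=\partial_i\,\omega_{jk}=\beta_{ij}\,\omega_{ik}-\beta_{ik}\,\omega_{ij}.
\]
So the function $b_i:=\beta_{ij}/\omega_{ij}$ does not depend on the choice of $j\neq i$.

By \eqref{RC}, we have $g(R_{e_i,e_j}e_k,e_i)=-3\,\omega_{ij}\,\omega_{ik}$. The $e_i$-component of \eqref{curv} thus reads $\omega_{ik}\,\partial_jb_i-b_ib_j\,\omega_{ij}\,\omega_{jk}=-3a_ia_j\,\omega_{ij}\,\omega_{ik}$. Taking $\{i,j\}=\{1,2\}$ and $k=3,4$, we obtain the following identity in $\mathbb R^2$:
\begin{equation}\label{key}
(\partial_jb_i+3a_ia_j\,\omega_{ij})\,(\omega_{i3},\omega_{i4})=b_ib_j\,\omega_{ij}\,(\omega_{j3},\omega_{j4}).
\end{equation}
The vectors $(\omega_{13},\omega_{14})$ and $(\omega_{23},\omega_{24})$ are non-zero. They are also orthogonal, because their scalar product is $g(Je_1,Je_2)=0$. Both coefficients in \eqref{key} must then vanish, so that, everywhere on $\mathcal U$,
\[
b_1b_2=0,\qquad \partial_2b_1\neq0,\qquad \partial_1b_2\neq0 .
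\]
As $\partial_2b_1\neq0$, the open set $\{b_1\neq0\}$ is not empty. On this set $b_2$ vanishes identically, contradicting $\partial_1b_2\neq0$.
\end{proof}

\section{The quaternionic projective spaces}

Let $g$ be the standard metric of $\mathbb{HP}^q$, scaled to have maximal sectional curvature $4$. At each point, the quaternionic structure is a $3$-dimensional Euclidean space $Q\cong{\rm Im}\,\mathbb H$ of skew-symmetric endomorphisms of the tangent space. Any orthonormal pair $J_2,J_3$ in $Q$, completed by $J_1:=J_2J_3$, gives a basis of $Q$ consisting of anticommuting complex structures, with $J_1J_2=J_3$. In any such basis, with $\omega_\alpha:=g(J_\alpha\cdot,\cdot)$, the curvature is, see \cite{I},
\begin{equation}\label{RH}
\begin{split}
R_{X,Y}Z={}&g(X,Z)\,Y-g(Y,Z)\,X\\
&+\sum_{\alpha=1}^3\big(\omega_\alpha(X,Z)\,J_\alpha Y-\omega_\alpha(Y,Z)\,J_\alpha X+2\omega_\alpha(X,Y)\,J_\alpha Z\big).
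\end{split}
\end{equation}

\begin{prop}\label{prop-H}
If $q\ge2$, no open subset of $\mathbb{HP}^q$ carries orthogonal coordinates.
\end{prop}

\begin{proof}
Suppose that such coordinates exist. Fix a point and an index $j\neq1$, and write $X:=e_1$, $Y:=e_j$. Choose the orthonormal pair $J_2,J_3$ in the kernel of the linear form $A\mapsto g(AX,Y)$ on $Q$. Then $\omega_2(X,Y)=\omega_3(X,Y)=0$, and we set $t:=\omega_1(X,Y)$.

The vector $Z:=J_2X$ is perpendicular to $X$ and $Y$. For $\alpha=1,2,3$, the numbers $\omega_\alpha(X,Z)$ are $0,1,0$, and the numbers $\omega_\alpha(Y,Z)=-g(Y,J_\alpha J_2X)$ are $0,0,t$. Hence \eqref{RH} gives
\[
R_{X,Y}Z=J_2Y-t\,J_3X+2t\,J_1J_2X=J_2Y+t\,J_3X .
\]
Both $J_2Y$ and $J_3X$ are perpendicular to $X$ and $Y$, so \eqref{obs} forces $J_2Y+t\,J_3X=0$. Applying $J_2$, we find $Y=t\,J_1X$.

Thus the $4q-1$ independent vectors $e_2,\dots,e_{4q}$ all lie in the $3$-dimensional space $Qe_1$, which is impossible for $q\ge2$.
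\end{proof}

Propositions \ref{prop-m}, \ref{prop-2} and \ref{prop-H} together prove the theorem stated in the introduction.

\begin{rem}
The curvature tensors of the complex and quaternionic hyperbolic spaces are the negatives of \eqref{RC} and \eqref{RH}. This sign plays no role in \eqref{obs}, and only turns $3$ into $-3$ in \eqref{key}. The same proofs therefore cover these spaces, for which the result is contained in \cite[Theorem 2]{BDMN}.
\end{rem}

\section{Open questions}

We do not know the answers to the following two questions.

-- Can an irreducible symmetric space of rank at least $2$ carry orthogonal coordinates? This is a variant of the last question of \cite{GM}, and higher rank is also proposed for study in \cite{BDMN}.

-- Which K\"ahler surfaces carry orthogonal coordinates? The self-dual and Ricci-flat cases are treated in \cite{J}. The proof of Proposition \ref{prop-2} relies on the functions $\omega_{ij}$ being constant, which we derived from the special form of the curvature.

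\end{document}
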